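\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Teichm\"uller disks at the Thurston boundary]{A short proof of the convergence of Teichm\"uller disks in the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integrable holomorphic function $\varphi\not\equiv0$ on the unit disk $\D$ determines a Teichm\"uller disk $D_\varphi\colon\D\to T(\D)$ in the universal Teichm\"uller space. Miyachi and \v Sari\'c proved that $D_\varphi$ extends to an embedding of the closed disk in the Thurston bordification, and found the rate at which its Liouville currents grow. We give a short proof of both results. The upper estimate comes from the equicontinuity of conformal coordinates on a quadrilateral. The lower estimate then follows because $e^{-i\theta}\varphi$ has the same area for every $\theta$.
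\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ denote the unit disk and $S^1$ its boundary. The boundary values of quasiconformal self-maps of $\D$ are exactly the quasisymmetric homeomorphisms of $S^1$. Those that fix $1$, $i$ and $-1$ form the \emph{universal Teichm\"uller space} $T(\D)$. Adjoining the space $PML_b(\D)$ of projective bounded measured laminations gives its \emph{Thurston bordification} (see \cite{BonSar} and \S\ref{sec:boundary}).

Fix a holomorphic function $\varphi\not\equiv0$ on $\D$ with $\|\varphi\|=\iint_\D|\varphi|<\infty$. For $\lambda\in\D$, let $f_\lambda$ be the quasiconformal self-map of $\D$ that has Beltrami coefficient $\lambda\overline\varphi/|\varphi|$ and fixes $1,i,-1$. Write $h_\lambda$ for its boundary values. The map $D_\varphi(\lambda)=h_\lambda$ is the \emph{Teichm\"uller disk} of $\varphi$. Hakobyan and \v Sari\'c \cite{HaSar1} showed that the ray $D_\varphi(t)$, $0\le t<1$, converges to the class of a bounded measured lamination $\mu_\varphi$. Miyachi and \v Sari\'c \cite{MiSar} extended this to the whole disk, as follows.

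\begin{theorem}[Extension to the closed disk]\label{thm:limit}
If $\lambda\to e^{i\theta}\in S^1$, then $D_\varphi(\lambda)\to[\mu_{e^{-i\theta}\varphi}]\in PML_b(\D)$. With these boundary values, $D_\varphi$ is a homeomorphism of $\overline\D$ onto its image in $T(\D)\cup PML_b(\D)$.
\end{theorem}

\begin{remark}[The limit and the topology]
The leaves of $\mu_\varphi$ are the straightened vertical trajectories of $\varphi$. Its transverse measure is $dx/l$, where $dx$ is the horizontal length element and $l$ is the length of the trajectory. As in \cite{HaSar1} and \cite{MiSar}, limits are taken in the weak* topology. In the uniform weak* topology even a ray may fail to converge \cite[Proposition 2]{HaSar1}.
\end{remark}

For a closed surface, a Teichm\"uller ray converges in the Thurston compactification when its vertical foliation is uniquely ergodic \cite{Mas}, but it need not converge in general \cite{Len}. On $\D$, divergent rays appear once $\varphi$ is allowed to have infinite norm \cite{DoHa}.

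The bordification is defined through the Liouville map $\mathcal L$, which assigns a geodesic current to each point of $T(\D)$. The second theorem of \cite{MiSar} identifies the limit before projectivization.

\begin{theorem}[Growth of the Liouville currents]\label{thm:rate}
If $\lambda\to e^{i\theta}\in S^1$ in any manner, then
\[
\frac{1-|\lambda|}{2\pi}\,\mathcal L(h_\lambda)\to\mu_{e^{-i\theta}\varphi}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof of these two theorems. Following \cite{HaSar2,HaSar1,MiSar}, we reduce them to upper and lower estimates for the modulus of a quadrilateral. In \cite{MiSar} the upper estimate rests on Keith's semicontinuity theorem \cite{Keith} and on the analysis in \cite{HaSar1} of boundary points at infinite distance. The lower estimate is obtained there from sheared rectangles and an approximation of strips by Lusin's theorem. Injectivity on $S^1$ is quoted from \cite{HaSar1}.

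We use none of these. For the upper estimate, we map the deformed quadrilateral onto a rectangle and pass to the limit in one of the two coordinates. The limit is constant along trajectories, and the Cauchy--Schwarz inequality gives the bound. This bound already shows that every limit of $\mu_{e^{-i\theta}\varphi}$ as $\theta\to0$ is at most $\mu_\varphi$. No mass can be lost in such a limit. Indeed, the integral of $l^2$ against $\mu_{e^{-i\theta}\varphi}$ equals $\|\varphi\|$ for all $\theta$, and $l$ is close to a continuous function of the endpoints that does not depend on $\theta$. So the laminations vary continuously, and the lower estimate reduces to the length--area inequality.

Several ingredients are borrowed. The length--area inequality, Lemma \ref{lem:lamination}, and the expression of $\|\varphi\|$ as an integral over the lamination appear in \cite{HaSar1}. Lemma \ref{lem:liouville} is a coarse form of a classical asymptotic formula used in \cite{HaSar2}. The equicontinuity argument is that of the Courant--Lebesgue lemma \cite{Cou}. Cutting off a neighborhood of $S^1$ of small area is a standard device, used for instance in \cite{SaSh} to prove continuity of intersection numbers. We prove all that we need of these. Beyond basic analysis and quasiconformal mapping theory, the proof quotes only three classical results of Strebel, stated below as (S1)--(S3).

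\section{Geodesic currents and the Thurston boundary}\label{sec:boundary}

Let $G$ be the space of hyperbolic geodesics of $\D$, that is, of pairs of distinct points of $S^1$. All measures below are invariant under reversal of orientation, so we take the pairs to be unordered. Four distinct points $a,b,c,d\in S^1$ in counterclockwise order determine the \emph{box} $B=[a,b]\times[c,d]\subset G$. A \emph{geodesic current} is a positive Radon measure on $G$. Currents carry the weak* topology defined by the space $C_c(G)$ of continuous functions with compact support. The \emph{Liouville measure} $L$ is given by
\[
L(B)=\log\frac{(c-a)(d-b)}{(d-a)(c-b)},
\]
and the \emph{Liouville map} by $\mathcal L(h)(B)=L(h(B))$.

The space of projective classes of nonzero currents is Hausdorff, since ratios $\int g\,d\nu/\int g'\,d\nu$ separate its points. The map $h\mapsto[\mathcal L(h)]$ from $T(\D)$ to this space is injective \cite{Bon,BonSar}: the identity $e^{-L([a,b]\times[c,d])}+e^{-L([b,c]\times[d,a])}=1$ fixes the scale of $\mathcal L(h)$, and cross-ratios fix $h$. A \emph{measured lamination} is a current whose support contains no two crossing geodesics. It is \emph{bounded} if the mass of the geodesics meeting a hyperbolic segment of length one is bounded independently of the segment. We regard $T(\D)\cup PML_b(\D)$ as a set of projective currents. The union is disjoint because $\mathcal L(h)$ has full support.

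Call a current \emph{diffuse} if, for each $p\in S^1$, the geodesics ending at $p$ have mass zero. Every $\mathcal L(h)$ is diffuse. Boundaries of boxes are null for a diffuse current, so the integral of $g\in C_c(G)$ is the limit of its upper and lower Riemann sums over fine grids of boxes. This gives two standard facts about diffuse currents $\nu_n$ and $\nu$.
\begin{itemize}
\item[(B1)] If $\limsup\nu_n(B)\le\nu(B)$ for all boxes $B$, then $\limsup\int g\,d\nu_n\le\int g\,d\nu$ for all nonnegative $g\in C_c(G)$.
\item[(B2)] $\nu_n\to\nu$ if and only if $\nu_n(B)\to\nu(B)$ for all boxes $B$.
\end{itemize}

Now let $\psi=e^{-i\theta}\varphi$. Away from the zeros of $\varphi$, the \emph{natural parameter} $x+iy=\int\sqrt{\psi(\zeta)}\,d\zeta$ is defined locally, up to sign and translation. A \emph{vertical trajectory} is a maximal curve avoiding the zeros along which $x$ is constant. The metric $|\varphi|^{1/2}|d\zeta|$, its distance function $d_\varphi$ on $\D$, and its area element $dA=dx\,dy$ do not depend on $\theta$. We use the following results.
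\begin{itemize}
\item[(S1)] A compact subarc of a trajectory is the unique shortest path in $\D$ between its endpoints, for the metric $|\varphi|^{1/2}|d\zeta|$ \cite[\S\S14, 16]{Strebel}.
\item[(S2)] The vertical trajectory through almost every point of a horizontal arc converges at its two ends to two distinct points of $S^1$ \cite[\S19]{Strebel}.
\item[(S3)] The map $f_\lambda$ is the unique quasiconformal extension of $h_\lambda$ with least maximal dilatation \cite{Str64}.
\end{itemize}
By (S1), no trajectory is closed, and two trajectories with different directions meet at most once.

Choose open horizontal arcs $\beta_1,\beta_2,\dots$ that together meet every vertical trajectory of $\psi$. Delete from $\beta_j$ the points whose trajectories meet an earlier $\beta_i$, and let $T$ be the union of what remains. Then $T$ is a Borel set that meets each vertical trajectory exactly once. Let $\gamma_x$ be the trajectory through $x\in T$, and let $l(x)\in(0,\infty]$ be its length. Fubini's theorem in the natural parameter gives, for measurable $F\ge0$,
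\begin{equation}\label{eq:fubini}
\iint_\D F\,dA=\int_T\Big(\int_{\gamma_x}F\,dy\Big)dx.
\qquad\text{In particular,}\quad \int_T l\,dx=\|\varphi\|.
\end{equation}

We call $\gamma_x$ \emph{regular} if it has finite length and two distinct endpoints on $S^1$. By (S2) and \eqref{eq:fubini}, this holds for almost every $x$. Let $e(x)\in G$ be the pair of endpoints of a regular $\gamma_x$. The measure $\mu_\psi$ is the push-forward of $dx/l$ by $e$:
\[
\mu_\psi(E)=\int_{e^{-1}(E)}\frac{dx}{l(x)},\qquad E\subset G.
\]
It does not depend on the choice of $T$, because sliding along trajectories preserves $dx$. We abbreviate $\mu_{e^{-i\theta}\varphi}$ to $\mu_\theta$.

\section{Modulus of a quadrilateral}\label{sec:modulus}

The \emph{modulus} $\md\Gamma$ of a curve family $\Gamma$ is the least upper bound of the numbers that are at most the area of every Borel metric $\rho|d\zeta|$ giving each curve of $\Gamma$ length at least one; that is, it is the infimum of these areas. It is conformally invariant. For a box $B=[a,b]\times[c,d]$, let $\Gamma_B$ be the family of curves in $\D$ joining $[a,b]$ to $[c,d]$. If $\D$ is mapped conformally onto $(0,1)\times(0,M)$ so that these two arcs become the vertical sides, then $\md\Gamma_B=M$. In particular, $\Gamma_B$ and $\Gamma_{[b,c]\times[d,a]}$ have reciprocal moduli.

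For $\lambda=ke^{i\theta}$ with $0\le k<1$, put
\[
K=K_\lambda=\frac{1+k}{1-k},\qquad M=M_\lambda(B)=\md\Gamma_{h_\lambda(B)}.
\]
Composing $f_\lambda$ with a conformal map, we obtain a homeomorphism
\[
u+iv\colon\overline\D\to[0,1]\times[0,M].
\]
Here $u=0$ on $[a,b]$ and $u=1$ on $[c,d]$. The function $v$ equals $0$ on $[b,c]$, equals $M$ on $[d,a]$, and is monotone on each of $[a,b]$ and $[c,d]$.

In the natural parameter $x+iy$ of $e^{-i\theta}\varphi$, the Beltrami coefficient of $f_\lambda$ is the constant $k$. So, away from the zeros of $\varphi$, the map $u+iv$ is locally a conformal function of $Kx+iy$. In this coordinate the Dirichlet integrals of $u$ and $v$ both equal the area of the rectangle. That is,
\begin{equation}\label{eq:energy}
\iint_\D\big(K^{-1}u_x^2+Ku_y^2\big)\,dA=\iint_\D\big(K^{-1}v_x^2+Kv_y^2\big)\,dA=M.
\end{equation}

\begin{lemma}[Length--area inequality]\label{lem:lengtharea}
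For $\lambda=ke^{i\theta}$ and every box $B$,
\[
\mu_\theta(B)\le M_\lambda(B)/K_\lambda .
\]
\end{lemma}

\begin{proof}
If $e(x)\in B$, then $u$ runs from $0$ to $1$ along $\gamma_x$. Hence $1/l(x)\le\int_{\gamma_x}u_y^2\,dy$ by the Cauchy--Schwarz inequality. Integrate over $e^{-1}(B)$ and use \eqref{eq:fubini} and \eqref{eq:energy}.
\end{proof}

\section{Liouville measure compared with modulus}

\begin{lemma}\label{lem:liouville}
Every box $B$ satisfies $L(B)/\pi\le\md\Gamma_B\le L(B)/\pi+2$.
\end{lemma}

\begin{proof}
Put $s=L(B)$. Map $\D$ to the upper half-plane so that $a,b,c,d$ go to $\infty,0,1,e^s$, and apply the logarithm. Then $\Gamma_B$ becomes the family of curves in the strip $\mathbb R\times(0,\pi)$ that join $[0,s]$ to the upper edge. The vertical segments in this family have modulus $s/\pi$. On the other hand, the metric equal to $1/\pi$ on $[-\pi,s+\pi]\times[0,\pi]$ and to zero elsewhere gives every curve of the family length at least one. Its area is $s/\pi+2$.
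\end{proof}

\begin{lemma}\label{lem:lamination}
Each $\mu_\theta$ is a nonzero, diffuse, bounded measured lamination.
\end{lemma}

\begin{proof}
It is nonzero because $l<\infty$ almost everywhere. Lemma \ref{lem:lengtharea} with $k=0$ gives $\mu_\theta(B)\le\md\Gamma_B$. Applying Lemma \ref{lem:liouville} to $B$ and to $[b,c]\times[d,a]$, we get
\[
\mu_\theta(B)\le\frac{L(B)}\pi+2,\qquad \mu_\theta(B)\le\frac{\pi}{L([b,c]\times[d,a])}.
\]
The geodesics meeting a unit segment are covered by an isometric image of a fixed finite set of boxes, so the first inequality shows that $\mu_\theta$ is a bounded current. The right side of the second tends to $0$ as $[a,b]$ shrinks to a point, so $\mu_\theta$ is diffuse. Finally, disjoint trajectories cannot have linked endpoints, and linking is an open condition. Hence no two geodesics in the support cross.
\end{proof}

\section{Proofs of the Theorems}

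\subsection{Convergence of the moduli}
Both theorems follow from the next statement.

\begin{theorem}\label{thm:moduli}
For every box $B$, the function $\theta\mapsto\mu_\theta(B)$ is continuous, and
\[
M_\lambda(B)/K_\lambda\to\mu_\theta(B)\qquad\text{as }\lambda\to e^{i\theta}.
\]
\end{theorem}

Replacing $(\varphi,\lambda)$ by $(e^{-i\theta}\varphi,e^{-i\theta}\lambda)$ does not change $f_\lambda$. We may therefore always rotate a given boundary point to $1$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Put $\nu_\lambda=\mathcal L(h_\lambda)/(\pi K_\lambda)$ for $\lambda\in\D$, and $\nu_{e^{i\theta}}=\mu_\theta$. Lemma \ref{lem:liouville}, applied to the box $h_\lambda(B)$, gives
\begin{equation}\label{eq:compare}
0\le M_\lambda(B)/K_\lambda-\nu_\lambda(B)\le 2/K_\lambda\qquad(\lambda\in\D).
\end{equation}
By Theorem \ref{thm:moduli}, the function $\lambda\mapsto\nu_\lambda(B)$ on $\overline\D$ is therefore continuous at each point of $S^1$. It is continuous in $\D$ because $h_\lambda$ depends continuously on $\lambda$ \cite{AB}. By (B2), the map $\lambda\mapsto[\nu_\lambda]$ is a continuous extension of $D_\varphi$ to $\overline\D$. By Lemma \ref{lem:lamination}, it takes $S^1$ into $PML_b(\D)$.

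A continuous injection of a compact space into a Hausdorff space is an embedding, so it remains to prove injectivity. On $\D$ this follows from (S3). For $S^1$ it is enough to show that $\mu_\theta$ and $\mu_0$ have different supports when $e^{i\theta}\neq1$.

Choose a regular vertical trajectory $\gamma'$ of $e^{-i\theta}\varphi$ whose pair of endpoints lies in the support of $\mu_\theta$. Almost every trajectory has this property. The curve $\gamma'$ is transverse to the vertical trajectories of $\varphi$, so a set of them of positive measure crosses it. Since $\mu_0$ is diffuse, this set contains a regular trajectory $\gamma$ that shares no endpoint with $\gamma'$. By (S1), $\gamma$ crosses $\gamma'$ exactly once, so their endpoints are linked. Every pair close to the endpoints of $\gamma'$ is then also linked with the endpoints of $\gamma$, and cannot belong to a vertical trajectory of $\varphi$. Thus the pair of endpoints of $\gamma'$ is not in the support of $\mu_0$.
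\end{proof}

\subsection{Proof of Theorem \ref{thm:moduli}}
We begin with the upper estimate.

\begin{proposition}\label{prop:upper}
For every box $B$,
\[
\limsup_{\lambda\to1}M_\lambda(B)/K_\lambda\le\mu_0(B).
\]
\end{proposition}

\begin{proof}
Let $m>0$, and suppose that $\lambda_n=k_ne^{i\theta_n}$, with $k_n\to1$ and $\theta_n\to0$, satisfies $M_n/K_n\ge m$. Here $M_n=M_{\lambda_n}(B)$ and $K_n=K_{\lambda_n}$. We must show that $\mu_0(B)\ge m$.

Let $v_n$ be the function $v$ of \S\ref{sec:modulus} for $\lambda_n$, and put $w_n=v_n/M_n$. Let $x+iy$ be the natural parameter of $\varphi$, so that $x_n+iy_n=e^{-i\theta_n/2}(x+iy)$ is that of $e^{-i\theta_n}\varphi$. By \eqref{eq:energy},
\[
\iint_\D\big((\partial_{x_n}w_n)^2+K_n^2(\partial_{y_n}w_n)^2\big)\,dA=\frac{K_n}{M_n}\le\frac1m .
\]
Hence the Dirichlet integral of $w_n$ is at most $1/m$, and
\begin{equation}\label{eq:wy}
\|\partial_yw_n\|_{L^2(dA)}\le\big(K_n^{-1}+|\theta_n|\big)m^{-1/2}\to0 .
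\end{equation}

The functions $w_n\colon\overline\D\to[0,1]$ are equicontinuous. To see this, let $2r_0$ be less than the Euclidean distance between $[a,b]$ and $[c,d]$. For $\zeta_0\in\overline\D$ and $r<r_0$, let $U_r$ and $C_r$ be the parts of $\overline\D$ where $|\zeta-\zeta_0|\le r$ and $|\zeta-\zeta_0|=r$, respectively. If $U_r\cap S^1$ is nonempty, it is an arc with ends on $C_r$ that misses $[a,b]$ or $[c,d]$, so $w_n$ is monotone on it. Also, $w_n$ has no local extremum in $\D$. Thus $w_n$ attains its maximum and minimum over $U_r$ on the connected set $C_r$. For $\delta<r<r_0$, with $C_r$ avoiding the zeros of $\varphi$, we get in the Euclidean metric
\[
\big(\osc_{U_\delta}w_n\big)^2\le\Big(\int_{C_r}|\nabla w_n|\,|d\zeta|\Big)^2\le2\pi r\int_{C_r}|\nabla w_n|^2\,|d\zeta| .
\]
Dividing by $r$ and integrating gives $(\osc_{U_\delta}w_n)^2\log(r_0/\delta)\le2\pi/m$, which proves equicontinuity.

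Pass to a subsequence such that $w_n\to w$ uniformly on $\overline\D$ and the gradients converge weakly in $L^2$. Then $w=0$ on $[b,c]$, $w=1$ on $[d,a]$, and $w$ is monotone on $[a,b]$ and on $[c,d]$. By \eqref{eq:wy}, $w_y=0$ weakly. So in each coordinate rectangle $w$ is a function of $x$ alone, with derivative in $L^2$. In particular, $w$ is constant on each vertical trajectory and locally absolutely continuous on horizontal arcs. By \eqref{eq:fubini} and weak lower semicontinuity,
\begin{equation}\label{eq:wx}
\int_T l\,w_x^2\,dx=\iint_\D w_x^2\,dA\le\frac1m .
\end{equation}

We claim that $w(e^{-1}(B))$ contains almost every $t\in(0,1)$. By continuity, $w$ takes every such value in $\D$. Discard the following values:
\begin{itemize}
\item those taken at zeros of $\varphi$, which are countable;
\item those taken on trajectories that are not regular, which form a null set by absolute continuity;
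\item those taken twice on $[a,b]$ or twice on $[c,d]$, which are countable by monotonicity.
\end{itemize}
Any remaining $t$ is the value of $w$ on a regular trajectory, and hence at its two distinct endpoints. These lie in $[a,b]\cup[c,d]$ because $0<t<1$, and they cannot lie in the same arc. This proves the claim.

The claim, the Cauchy--Schwarz inequality and \eqref{eq:wx} now give
\[
1\le\Big(\int_{e^{-1}(B)}|w_x|\,dx\Big)^2\le\int_{e^{-1}(B)}\frac{dx}{l}\int_Tl\,w_x^2\,dx\le\frac{\mu_0(B)}m .\qedhere
\]
\end{proof}

For the lower estimate, we show that the length of a trajectory can almost be read off from its endpoints, in the same way for all directions. For $0<r<1$ and $p,q\in S^1$, put
\[
g_r(p,q)=\max\{d_\varphi(rp,rq)-(1-r),\,0\}.
\]
This function is continuous and symmetric, and it vanishes near the diagonal. Hence $g_r\in C_c(G)$.

\begin{lemma}\label{lem:length}
There are numbers $\varepsilon_r$, tending to $0$ as $r\to1$, such that for every $\theta$ the data $T$, $l$, $e$ of $e^{-i\theta}\varphi$ satisfy
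\[
\int_T(g_r\circ e-l)^2\,\frac{dx}l\le\varepsilon_r^2 .
\]
\end{lemma}

\begin{proof}
Let $P$ be the radial retraction of $\overline\D$ onto $\Delta=\{|\zeta|\le r\}$. It does not increase Euclidean lengths. Put
\[
\sigma=1+|\varphi|^{1/2}+|\varphi\circ P|^{1/2}\quad\text{on }\D\setminus\Delta,\qquad\sigma=0\quad\text{on }\Delta,
\]
and let $\varepsilon_r^2=\iint_\D\sigma^2$, the integral being Euclidean. The mean of $|\varphi|$ over the circle $|\zeta|=s$ is nondecreasing in $s$. Therefore $\varepsilon_r^2\le3\iint_{\D\setminus\Delta}(1+2|\varphi|)\to0$.

Let $\gamma$ be a regular trajectory with endpoints $p,q$ and length $l$. We claim that
\begin{equation}\label{eq:triangle}
|g_r(p,q)-l|\le\int_\gamma\sigma\,|d\zeta| .
\end{equation}
The curve $P\circ\gamma$ joins $rp$ to $rq$, so $g_r(p,q)\le d_\varphi(rp,rq)\le l+\int_\gamma\sigma|d\zeta|$. For the other inequality, if $\gamma$ misses $\Delta$ then $l\le\int_\gamma\sigma|d\zeta|$. Otherwise, let $p'$ and $q'$ be the first and last points of $\gamma$ in $\Delta$. Let $\tau$ be the union of the two tails of $\gamma$, from $p$ to $p'$ and from $q'$ to $q$. The images of these tails under $P$ join $rp$ to $p'$ and $q'$ to $rq$. By (S1) and the triangle inequality,
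\[
l=d_\varphi(p',q')+\int_\tau|\varphi|^{1/2}|d\zeta|\le d_\varphi(rp,rq)+\int_\tau\big(|\varphi|^{1/2}+|\varphi\circ P|^{1/2}\big)|d\zeta| .
\]
Since $d_\varphi(rp,rq)\le g_r(p,q)+(1-r)$ and $1-r\le\int_\tau|d\zeta|$, this proves \eqref{eq:triangle}.

Along $\gamma$ we have $|d\zeta|=|\varphi|^{-1/2}dy$. Thus \eqref{eq:triangle} and the Cauchy--Schwarz inequality give
\[
\frac{(g_r(p,q)-l)^2}{l}\le\int_\gamma\frac{\sigma^2}{|\varphi|}\,dy .
\]
Integrate over $T$. By \eqref{eq:fubini}, the right side becomes $\varepsilon_r^2$.
\end{proof}

\begin{proposition}\label{prop:continuity}
As $\theta\to0$, $\mu_\theta\to\mu_0$ in the weak* topology.
\end{proposition}

\begin{proof}
Let $\theta_n\to0$. Lemma \ref{lem:lengtharea} and Proposition \ref{prop:upper}, applied with $\lambda_n=(1-1/n)e^{i\theta_n}$, give $\limsup\mu_{\theta_n}(B)\le\mu_0(B)$ for every box $B$. Hence the sequence $\mu_{\theta_n}$ is weak* precompact, and by (B1) each of its subsequential limits $\nu$ satisfies $\nu\le\mu_0$. We must show that $\nu=\mu_0$.

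By \eqref{eq:fubini}, the norm of $l$ in $L^2(T,dx/l)$ is $\|\varphi\|^{1/2}$ for every $\theta$. The norm of $g_r\circ e$ in the same space is $\|g_r\|_{L^2(\mu_\theta)}$. So Lemma \ref{lem:length} gives
\[
\Big|\,\|g_r\|_{L^2(\mu_\theta)}-\|\varphi\|^{1/2}\Big|\le\varepsilon_r\qquad\text{for all }\theta .
\]
As $g_r^2\in C_c(G)$, the same inequality holds with $\nu$ in place of $\mu_\theta$. Consequently
\[
\int_Gg_r^2\,d(\mu_0-\nu)\to0\qquad\text{as }r\to1 .
\]
By Lemma \ref{lem:length} with $\theta=0$, there is a sequence $r_j\to1$ such that $g_{r_j}\circ e\to l>0$ almost everywhere on $T$. Thus $\liminf_jg_{r_j}>0$ almost everywhere for $\mu_0$, and hence also for the positive measure $\mu_0-\nu$. Fatou's lemma now forces $\mu_0-\nu=0$.
\end{proof}

By Proposition \ref{prop:continuity} and (B2), $\mu_\theta(B)\to\mu_0(B)$ as $\theta\to0$, for every box $B$. Together with Lemma \ref{lem:lengtharea}, this gives
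\[
\liminf_{\lambda\to1}M_\lambda(B)/K_\lambda\ge\lim_{\theta\to0}\mu_\theta(B)=\mu_0(B).
\]
Proposition \ref{prop:upper} is the reverse inequality. This proves Theorem \ref{thm:moduli} at the point $1$, and by rotation at every point of $S^1$.\qed

\subsection{Proof of Theorem \ref{thm:rate}}
Let $\lambda\to e^{i\theta}$. By Theorem \ref{thm:moduli}, \eqref{eq:compare} and (B2), the currents $\nu_\lambda=\mathcal L(h_\lambda)/(\pi K_\lambda)$ converge to $\mu_\theta$. Therefore
\[
\frac{1-|\lambda|}{2\pi}\,\mathcal L(h_\lambda)=\frac{1+|\lambda|}2\,\nu_\lambda\to\mu_{e^{-i\theta}\varphi},
\]
as required.\qed

\end{document}
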